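\documentclass[letterpaper,leqno,11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[height=9in,width=5.75in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cheq}{\ch^{\mathrm{eq}}}
\newcommand{\czeq}{\cz^{\mathrm{eq}}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[The local Brownian property of KPZ by It\^o calculus]{The local Brownian
  property of narrow wedge KPZ by It\^o calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Consider the narrow wedge solution and the equilibrium solution of the KPZ equation,
  driven by one white noise. Quastel and Remenik showed that at any fixed positive time
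  their difference has locally finite variation in space. We give a short proof which
  works directly with the stochastic heat equation and needs only It\^o's product rule,
  It\^o's isometry and the heat kernel on a half-line. It uses no discretization,
  smoothing of the noise, chaos expansion or total positivity. The argument shows that the
  difference has a locally square integrable derivative, and it extends to all continuous
  initial data of at most linear growth.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The \emph{KPZ equation} \cite{KPZ}
\begin{equation}\label{eq:kpz}
  \p_t\ch=-\tfrac12(\p_x\ch)^2+\tfrac12\p_x^2\ch+\dot W
\end{equation}
describes the height of an interface over $\rr$ which is forced by a space-time white noise
$\dot W$. As in \cite{BG}, a solution will mean a \emph{Hopf-Cole solution}
$\ch=-\log\cz$, where $\cz$ solves, in the It\^o sense, the stochastic heat equation
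\begin{equation}\label{eq:heat}
  \p_t\cz=\tfrac12\p_x^2\cz-\cz\dot W.
\end{equation}

We will compare two solutions built from the same noise. The \emph{equilibrium solution}
$\cheq=-\log\czeq$ starts from $\cheq(0,x)=\cb(x)$, a two-sided standard Brownian motion
independent of $\dot W$. Its increments are stationary in time, so that
$\cheq(t,\cdot)-\cheq(t,0)$ has the law of $\cb$ for each $t$ \cite{BG}. The \emph{narrow
wedge solution}, for which we keep the notation $\ch=-\log\cz$, corresponds to
$\cz(0,\cdot)=\delta_0$. Quastel and Remenik \cite{QR} proved that $\ch(t,\cdot)$ is
locally Brownian in a pathwise sense: subtracting the Brownian motion
$\cheq(t,\cdot)-\cheq(t,0)$ from it leaves a process of finite variation. They couple four
weakly asymmetric exclusion processes, count discrepancies, and pass to the limit using a
joint version of the convergence theorems of \cite{BG,ACQ,CQ}.

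Two other approaches are available. The first is total positivity. The $2\times2$ minors
of the fundamental solution of \eqref{eq:heat} are non-negative. Hence, if $\czeq$ is
written as a superposition of fundamental solutions and the integral is split at the
origin, $\czeq/\cz$ becomes the sum of two monotone functions. Here the work lies in the
sign of the minors. It comes from the Karlin-McGregor argument \cite{KM}, which requires a
measure on paths, so one must first either smooth the noise and remove the smoothing in
the Feynman-Kac formula \cite{BC,LW}, or construct the continuum polymer \cite{AJRS}.

The second approach, which is the closest to ours, looks at the size of the minors.
O'Connell and Warren \cite{OW} identified them with chaos series whose coefficients are
correlation functions of non-intersecting Brownian bridges, and controlled such series
through local times of the bridges. They deduced that the ratio of two fundamental
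solutions is locally in the Sobolev space $H^1$. Starting from these series, Lun and Warren
\cite{LW} obtained a mild equation and moment bounds for minors of every order, by means of
estimates on the kernel of Dyson's Brownian motion. Further regularity results for
ratios of solutions are in Hairer \cite{hairer}, on the circle, and in the recent paper
\cite[Lemma 3.8]{DS}.

The purpose of this note is to give an elementary proof of the main theorem of \cite{QR},
in the following form.

\begin{thm}\label{thm:main}
  For each $t>0$, almost surely, the function
  \[x\longmapsto\ch(t,x)-\big(\cheq(t,x)-\cheq(t,0)\big)\]
  has finite variation on every bounded interval. In fact it belongs to
  $H^1_{\mathrm{loc}}(\rr)$, that is, it is locally absolutely continuous with a locally
  square integrable derivative.
\end{thm}

We take from \cite{OW} the idea of estimating the determinant of two solutions in $L^2$,
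and the $H^1$ regularity should be credited to that paper. Lemma \ref{lem:mild} below is a
version of the two-particle equation of \cite{LW}. Our contribution is a derivation of the
equation and of the estimate which bypasses the theory behind them. The equation is just
It\^o's product rule, because the two It\^o corrections cancel. The estimate follows by
integrating out the midpoint of the two spatial arguments. What is left is the heat kernel
for their distance, killed at zero, and this kernel vanishes linearly at the boundary. The
only facts about \eqref{eq:heat} that we quote concern a single solution: it exists and is
continuous and positive, which is needed to define $\ch$ in the first place, and it obeys
the standard fourth moment bound.

The proof uses nothing about $\cb$ except its growth, so it also gives the next result,
which covers flat initial data and Lipschitz perturbations of $\cb$.

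\begin{thm}\label{thm:general}
  Let $\varphi$ be a random continuous function such that $(\varphi,\cb)$ is independent
  of $\dot W$ and $\inf_x\varphi(x)/(1+|x|)>-\infty$ almost surely. Let $\ch^\varphi$ be
  the solution of \eqref{eq:kpz} started from $\varphi$. Then for each $t>0$, almost
  surely, $\ch^\varphi(t,\cdot)-\cheq(t,\cdot)\in H^1_{\mathrm{loc}}(\rr)$.
\end{thm}

\section{Proofs}

Write $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $\|X\|_k=(\ee|X|^k)^{1/k}$. Integrals
without limits are over $\rr$, and $C$ denotes a finite constant which may change from line
to line. With initial condition $\mu$, equation \eqref{eq:heat} stands for
\begin{equation}\label{eq:mild}
  \cz(t,x)=p_t*\mu(x)-\int_0^t\!\!\int p_{t-s}(x-y)\cz(s,y)\,W(ds,dy),
\end{equation}
with the stochastic integral of Walsh \cite{walsh}. The following standard facts go back to
\cite{mueller,BC,CD}. They can be found together in \cite[Theorems 1.4--1.6 and 2.2]{CH}.

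\begin{thm}\label{thm:she}
  Let $\mu\neq0$ be a deterministic positive measure with
  $\int e^{-ax^2}\mu(dx)<\infty$ for all $a>0$. Then \eqref{eq:mild} has a unique random
  field solution. It is almost surely continuous and strictly positive on
  $(0,\infty)\times\rr$, and for each $T>0$ there is a $C$ such that
  \[\|\cz(t,x)\|_4\leq C\,p_t*\mu(x),\qquad 0<t\leq T,\ x\in\rr.\]
\end{thm}

Let $u$ be the solution started from $\delta_0$. Let $v$ be the solution, with the same
noise, started from a deterministic continuous function satisfying
\begin{equation}\label{eq:growth}
  0<v(0,x)\leq Ce^{c|x|}
\end{equation}
for some $C,c>0$. We will study the determinant
\[D_s(y,z)=u(s,y)v(s,z)-u(s,z)v(s,y).\]

Fix $T>0$, and fix $r\in(0,T)$ with $T-r\leq\frac1{64}$. For $s\in[r,T]$, Theorem
\ref{thm:she} and the Cauchy-Schwarz inequality give
$\|u(s,y)v(s,z)\|_2\leq Cp_s(y)e^{c|y|}e^{c|z-y|}$. Since $p_s(y)e^{c|y|}$ is bounded on
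$[r,T]\times\rr$, there is an $A>0$ such that
\begin{equation}\label{eq:apriori}
  \|D_s(y,z)\|_2\leq f(|z-y|)\quad\text{for }s\in[r,T],\ y,z\in\rr,
  \qquad\text{where }f(h)=Ae^{ch}.
\end{equation}
To improve this bound near the diagonal we use the fact that $D$ solves a closed equation.

\begin{lem}\label{lem:mild}
  Fix $t\in(r,T]$ and $x<x'$. For $\tau>0$ and $s\in[r,t)$ put
  \begin{gather*}
    K_\tau(y,z)=p_\tau(x-y)p_\tau(x'-z)-p_\tau(x'-y)p_\tau(x-z),\\
    F_s(y)=\int K_{t-s}(y,z)D_s(y,z)\,dz.
  \end{gather*}
  Then, almost surely,
  \begin{equation}\label{eq:det}
    D_t(x,x')=\frac12\int F_r(y)\,dy-\int_r^t\!\!\int F_s(y)\,W(ds,dy).
  \end{equation}
\end{lem}

\begin{proof}
  For $w\in\rr$ let $U_s(w)$ be the right hand side of the equation \eqref{eq:mild} for
  $u(t,w)$, with the time integral stopped at $s\leq t$. This is a continuous martingale in
  $s$ which ends at $U_t(w)=u(t,w)$. By the stochastic Fubini theorem
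  \cite[Theorem 2.6]{walsh} and the semigroup property of $p$,
  \[U_s(w)=\int p_{t-s}(w-z)u(s,z)\,dz,\qquad 0<s<t.\]
  Define $V_s(w)$ from $v$ in the same way, and note that
  \begin{equation}\label{eq:mixed}
    u(s,y)V_s(w)-v(s,y)U_s(w)=\int p_{t-s}(w-z)D_s(y,z)\,dz.
  \end{equation}

  Now apply It\^o's product rule to $N_s=U_s(x)V_s(x')-U_s(x')V_s(x)$. The bracket
  \[d\langle U(x),V(x')\rangle_s
    =\Big(\int p_{t-s}(x-y)p_{t-s}(x'-y)u(s,y)v(s,y)\,dy\Big)ds\]
  is symmetric in $x$ and $x'$, so the two corrections cancel and
  \[dN=\big[V(x')\,dU(x)-U(x')\,dV(x)\big]-\big[V(x)\,dU(x')-U(x)\,dV(x')\big].\]
  By \eqref{eq:mixed}, used with $w=x'$ in the first term and $w=x$ in the second, this
  reads $dN_s=-\int F_s(y)\,W(ds,dy)$. Finally $N_t=D_t(x,x')$, while the antisymmetry of
  $K$ in $(y,z)$ gives
  \[N_r=\iint K_{t-r}(y,z)u(r,y)v(r,z)\,dy\,dz=\frac12\int F_r(y)\,dy.\qedhere\]
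\end{proof}

Next we introduce the heat semigroup on $(0,\infty)$ with killing at the origin,
\[Q_\tau g(h)=\int_0^\infty q_\tau(h,\ell)g(\ell)\,d\ell,\qquad
  q_\tau(h,\ell)=p_{2\tau}(h-\ell)-p_{2\tau}(h+\ell),\]
with $Q_0g=g$. For $h>0$ the kernel $q_\tau(h,\ell)$ is odd in $\ell$, and for $\ell>0$
\begin{equation}\label{eq:q}
  0<q_\tau(h,\ell)=\big(1-e^{-h\ell/\tau}\big)p_{2\tau}(h-\ell)
  \leq\frac{h\ell}{\tau}\,p_{2\tau}(h-\ell).
\end{equation}

\begin{prop}\label{prop:linear}
  There is a $C$ such that $\|D_T(x,x+h)\|_2\leq Ch$ for all $x\in\rr$ and $0<h\leq1$.
\end{prop}

\begin{proof}
  Take $x'=x+h$ in Lemma \ref{lem:mild}, with $h>0$ arbitrary for now. The identity
  $p_\tau(a)p_\tau(b)=p_{\tau/2}(\frac{a+b}2)p_{2\tau}(a-b)$ shows that
  \[K_\tau(y,y+\ell)=p_{\tau/2}\big(x-y+\tfrac{h-\ell}2\big)\,q_\tau(h,\ell).\]
  Suppose that, at some time $s\in[r,t)$, we have $\|D_s(y,z)\|_2\leq g(|z-y|)$ for all
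  $y\neq z$. Then, with $\tau=t-s$,
  \[\|F_s(y)\|_2\leq\int p_{\tau/2}\big(x-y+\tfrac{h-\ell}2\big)\,
    |q_\tau(h,\ell)|\,g(|\ell|)\,d\ell.\]
  As a function of $y$, the right hand side is a mixture of translates of $p_{\tau/2}$ with
  total weight $2Q_\tau g(h)$. Since $\int p_{\tau/2}=1$ and
  $\int p_{\tau/2}^2=(2\pi\tau)^{-1/2}\leq\frac12\tau^{-1/2}$, Minkowski's inequality gives
  \begin{equation}\label{eq:F}
    \int\|F_s(y)\|_2\,dy\leq2Q_{t-s}g(h),\qquad
    \int\|F_s(y)\|_2^2\,dy\leq\frac{2\big(Q_{t-s}g(h)\big)^2}{\sqrt{t-s}}.
  \end{equation}

  Given $\ep>0$, define for $s\in[r,T]$
  \[g_s=Q_{s-r}f+\ep e^{c^2(s-r)}f,\qquad\text{and let}\qquad
    m=\sup_{s\in[r,T],\ y\neq z}\frac{\|D_s(y,z)\|_2}{g_s(|z-y|)}.\]
  The term in $\ep$ is there to make $m$ finite: $m\leq1/\ep$ by \eqref{eq:apriori}.
  We have $Q_\tau f(h)\leq\int p_{2\tau}(h-\ell)Ae^{c\ell}\,d\ell=e^{c^2\tau}f(h)$, and
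  therefore $Q_{t-s}g_s\leq g_t$ for $s\leq t$.

  We estimate the first term of \eqref{eq:det} by \eqref{eq:F} with $g=f$, and the second
  by \eqref{eq:F} with $g=mg_s$. The latter bound shows that the integrand is square
  integrable, so It\^o's isometry applies and the two terms are orthogonal. Thus
  \begin{align*}
    \|D_t(x,x+h)\|_2^2
    &\leq\big(Q_{t-r}f(h)\big)^2
      +2m^2\int_r^t\frac{\big(Q_{t-s}g_s(h)\big)^2}{\sqrt{t-s}}\,ds\\
    &\leq\big(1+4m^2\sqrt{T-r}\,\big)g_t(h)^2
     \leq\big(1+\tfrac12m^2\big)g_t(h)^2
  \end{align*}
  for all $t\in(r,T]$, $x\in\rr$ and $h>0$. The final bound also holds at $t=r$, by
  \eqref{eq:apriori}. As $D$ is antisymmetric, it follows that $m^2\leq1+\frac12m^2$, and
  so $m\leq\sqrt2$. Letting $\ep\to0$ and using \eqref{eq:q} we obtain
  \[\|D_T(x,x+h)\|_2\leq\sqrt2\,Q_{T-r}f(h)
    \leq\frac{\sqrt2\,h}{T-r}\int_0^\infty\ell f(\ell)\,p_{2(T-r)}(h-\ell)\,d\ell.\]
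  The last integral is bounded for $h\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $T$ be the time in the statement. The path $\cb$ is independent of the noise, and
  $e^{-\cb}$ almost surely satisfies \eqref{eq:growth} because $\cb(x)/x\to0$ as
  $|x|\to\infty$. After conditioning on $\cb$ we may therefore take $\cz=u$ and $\czeq=v$.
  The term $\cheq(T,0)$ does not depend on $x$, so it is enough to show that the continuous
  function
  \[\psi(x)=\ch(T,x)-\cheq(T,x)=\log v(T,x)-\log u(T,x)\]
  is almost surely in $H^1(I)$ for each interval $I=[a,a+1]$, $a\in\mathbb{Z}$.

  By Theorem \ref{thm:she}, $\kappa=\min_Iu(T,\cdot)\,\min_Iv(T,\cdot)$ is almost surely
  positive. The logarithm is $\kappa^{-1}$-Lipschitz on $[\kappa,\infty)$, so for
  $y,z\in I$
  \[|\psi(z)-\psi(y)|
    =\big|\log\big(u(T,y)v(T,z)\big)-\log\big(u(T,z)v(T,y)\big)\big|
    \leq\kappa^{-1}|D_T(y,z)|.\]
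  Hence the piecewise linear interpolation $\psi_n$ of $\psi$ at the points $x_i=a+i/n$
  satisfies
  \[\int_I\psi_n'(x)^2\,dx\leq\kappa^{-2}S_n,\qquad\text{where}\quad
    S_n=n\sum_{i=1}^nD_T(x_{i-1},x_i)^2.\]
  Proposition \ref{prop:linear} gives $\sup_n\ee S_n<\infty$, so $\liminf_nS_n<\infty$
  almost surely by Fatou's lemma. On this event a subsequence of $\psi_n'$ converges weakly
  in $L^2(I)$ to some $\zeta$. Since $\psi_n\to\psi$ pointwise, we get
  $\psi(x)=\psi(a)+\int_a^x\zeta$ for all $x\in I$. Thus $\psi\in H^1(I)$, and its total
  variation on $I$ is $\int_I|\zeta|<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
  The function $e^{-\varphi}$ almost surely satisfies \eqref{eq:growth}. Conditioning on
  $\varphi$ instead of $\cb$ in the previous proof shows that
  $\ch(t,\cdot)-\ch^\varphi(t,\cdot)\in H^1_{\mathrm{loc}}(\rr)$ almost surely. Now
  subtract this from $\ch(t,\cdot)-\cheq(t,\cdot)$ and use Theorem \ref{thm:main}.
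\end{proof}

\begin{thebibliography}{99}

\bibitem{AJRS} T.~Alberts, C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen.
The Green's function of the parabolic Anderson model and the continuum directed polymer.
arXiv:2208.11255.

\bibitem{ACQ} G.~Amir, I.~Corwin and J.~Quastel.
Probability distribution of the free energy of the continuum directed random polymer in
$1+1$ dimensions. \emph{Comm. Pure Appl. Math.} 64 (2011), 466--537.

\bibitem{BC} L.~Bertini and N.~Cancrini.
The stochastic heat equation: Feynman-Kac formula and intermittence.
\emph{J. Stat. Phys.} 78 (1995), 1377--1401.

\bibitem{BG} L.~Bertini and G.~Giacomin.
Stochastic Burgers and KPZ equations from particle systems.
\emph{Comm. Math. Phys.} 183 (1997), 571--607.

\bibitem{CD} L.~Chen and R.~C. Dalang.
Moments and growth indices for the nonlinear stochastic heat equation with rough initial
conditions. \emph{Ann. Probab.} 43 (2015), 3006--3051.

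\bibitem{CH} L.~Chen and J.~Huang.
Comparison principle for stochastic heat equation on $\rr^d$.
\emph{Ann. Probab.} 47 (2019), 989--1035. Theorem numbers refer to arXiv:1607.03998.

\bibitem{CQ} I.~Corwin and J.~Quastel.
Crossover distributions at the edge of the rarefaction fan.
\emph{Ann. Probab.} 41 (2013), 1243--1314.

\bibitem{DS} D.~Dauvergne and F.~Syed.
Down-the-middle isometries for the Airy and KPZ sheets. arXiv:2609.26902.

\bibitem{hairer} M.~Hairer.
Solving the KPZ equation. \emph{Ann. of Math.} 178 (2013), 559--664.

\bibitem{KPZ} M.~Kardar, G.~Parisi and Y.-C. Zhang.
Dynamic scaling of growing interfaces. \emph{Phys. Rev. Lett.} 56 (1986), 889--892.

\bibitem{KM} S.~Karlin and J.~McGregor.
Coincidence probabilities. \emph{Pacific J. Math.} 9 (1959), 1141--1164.

\bibitem{LW} C.~H. Lun and J.~Warren.
Continuity and strict positivity of the multi-layer extension of the stochastic heat
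equation. \emph{Electron. J. Probab.} 25 (2020). arXiv:1506.09030.

\bibitem{mueller} C.~Mueller.
On the support of solutions to the heat equation with noise.
\emph{Stochastics Stochastics Rep.} 37 (1991), 225--245.

\bibitem{OW} N.~O'Connell and J.~Warren.
A multi-layer extension of the stochastic heat equation.
\emph{Comm. Math. Phys.} 341 (2016), 1--33.

\bibitem{QR} J.~Quastel and D.~Remenik.
Local Brownian property of the narrow wedge solution of the KPZ equation.
\emph{Electron. Commun. Probab.} 16 (2011), 712--719.

\bibitem{walsh} J.~B. Walsh.
An introduction to stochastic partial differential equations. In \emph{\'Ecole d'\'et\'e de
probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
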